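\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\boldsymbol{\epsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Derivation of the Fermionic Maxwell--Schr\"odinger Equations
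from Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Leopold proved that the Pauli--Fierz dynamics of many fermions is approximated,
in the semiclassical mean-field limit, by the Maxwell--Schr\"odinger equations.
We give a short proof of this theorem, under the same hypotheses and with the
same rate of convergence. The wave function is split into sectors with fixed
numbers of excited electrons and excited photons. Probability flows only between
neighbouring sectors, and one estimate on this flow controls all correlations
created by the dynamics.
\end{abstract}

\section{Introduction}

An intense beam of light consists of photons, and yet its effect on a cloud of
electrons is well described by Maxwell's equations. To explain this from first
principles, one has to show that the quantum fluctuations of the field, and the
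correlations they induce among the charges, remain small over time. For many
fermions in non-relativistic quantum electrodynamics this was achieved by Leopold
\cite{L}, who derived a fermionic version of the Maxwell--Schr\"odinger equations
with an explicit error bound. Our purpose is to prove his theorem by a simpler
argument.

The two models and our conventions are set up below. The theorem is stated in
Section~\ref{sec:main}, where we also explain what is taken from earlier work.
Section~\ref{sec:proof} reduces it to four lemmas. One of them concerns only the
effective equations and is proved in Section~\ref{sec:MS}. The other three are
proved in Section~\ref{sec:many}.

\subsection{The Pauli--Fierz Hamiltonian}

We use the model and the units of \cite{L}; see \cite{S} for background. The
one-photon space is $\hh=L^2(\R^3)\otimes\mathbb{C}^2$. In photon variables, $k$
abbreviates the pair $(k,\lambda)$ of wave vector and helicity, and $\int dk$
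includes the sum over $\lambda=1,2$. On the bosonic Fock space $\mathcal F$ over
$\hh$ we have the annihilation and creation operators $a_k,a_k^*$, the photon
number $\cN=\int a_k^*a_k\,dk$, and the field energy $H_f=\int|k|a_k^*a_k\,dk$.
The Weyl operators $W(f)=\exp(a^*(f)-a(f))$ satisfy $W(f)^*a_kW(f)=a_k+f(k)$.

States of $N$ spinless electrons and the field are unit vectors in
$\cH=L^2_{\rm as}(\R^{3N})\otimes\mathcal F$. They evolve by
$i\eps\partial_t\Psi_t=H\Psi_t$, where
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\big(-i\eps\nabla_j-\phi(x_j)\big)^2
+\frac1{2N}\sum_{i\ne j}K(x_i-x_j)+\eps H_f .
\end{equation}
Let $\kappa$ be the charge distribution of an electron and
$\hat\kappa(k)=(2\pi)^{-3/2}\int e^{-ikx}\kappa(x)\,dx$. The smeared vector
potential and Coulomb potential in \eqref{eq:H} are
\begin{align*}
\phi(x)&=\eps^2\int u(k)\pol(k)\big(e^{ikx}a_k+e^{-ikx}a_k^*\big)\,dk,
& u(k)&=\frac{\hat\kappa(k)}{\sqrt{2|k|}},\\
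K(x)&=\frac1{4\pi}\,\kappa*\kappa*|\cdot|^{-1}(x)=\int_{\R^3}e^{ikx}\,d\nu(k),
& d\nu(k)&=\frac{\hat\kappa(k)^2}{|k|^2}\,d^3k .
\end{align*}
The two polarization vectors $\pol(k)=\pol(k,\lambda)$ are real, orthonormal, and
perpendicular to $k$.

\subsection{Scaling and assumptions on the electron density}

The semiclassical mean-field regime is the choice $\eps=N^{-1/3}$, which is in
force throughout.

\begin{assumption}\label{ass}
The function $\kappa\in L^1(\R^3)$ is real and even, and
$(-\Delta)^{1/4}\kappa\in L^2(\R^3)$.
\end{assumption}

Then $\hat\kappa$ is real and even, $\nu$ is a positive measure of mass $K(0)$,
and $C_\kappa=\|(|k|^{-1}+|k|^{1/2})\hat\kappa\|_{L^2}$ is finite. Moreover,
\begin{equation}\label{eq:kappa}
\big\|(1+|k|)u\big\|_\hh+\big\|(1+|k|)|k|^{-1/2}u\big\|_\hh\le CC_\kappa,
\qquad \int(1+|k|)^2\,d\nu\le CC_\kappa^2 .
\end{equation}
By \cite{H,M}, finiteness of $C_\kappa$ implies that $H$ is self-adjoint on the
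domain of $H_0=-\sum_j\Delta_j+H_f$. It is bounded below, so its form domain is
$\cY=\mathcal D(H_0^{1/2})$, and the two form norms are equivalent.

\subsection{The fermionic Maxwell--Schr\"odinger equations}

The effective description consists of a rank-$N$ projection $p$ on $L^2(\R^3)$
and a mode function $\alpha\in\hh$. Let $e_k$ denote multiplication by $e^{ikx}$,
and let $\omega(O)=N^{-1}\Tr(Op)$. To $(p,\alpha)$ we associate
\begin{align*}
A&=\int u(k)\pol(k)\big(\alpha(k)e_k+\overline{\alpha(k)}e_{-k}\big)\,dk,
& P&=-i\eps\nabla-A, & J_k&=e_{-k}\,\pol(k)\cdot P,\\
V&=\int\omega(e_{-k})\,e_k\,d\nu(k), & h&=P^2+V, & X&=X_p,
\end{align*}
where $X_T=N^{-1}\int e_kTe_{-k}\,d\nu(k)$ has the kernel $N^{-1}K(x-y)T(x;y)$.
Thus $V=K*\rho$ is the potential of the density $\rho(x)=N^{-1}p(x;x)$, and $X$
is the exchange term. The Coulomb gauge gives $\operatorname{div}A=0$ and
$[\pol(k)\cdot P,e_{\pm k}]=0$. The Maxwell--Schr\"odinger equations read
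\begin{equation}\label{eq:MS}
i\eps\partial_tp_t=[h-X,p_t],\qquad
i\partial_t\alpha_t(k)=|k|\alpha_t(k)-2u(k)\,\omega(J_k),
\end{equation}
with $h,X,\omega,J_k$ built from $(p_t,\alpha_t)$. In \cite{L} the source term is
written as $\sqrt{4\pi^3/|k|}\,\hat\kappa\,\pol\cdot\hat{\boldsymbol J}$ with the
current $\boldsymbol J(x)=N^{-1}(Pp+pP)(x;x)$, which is the same expression. The
energy is
\begin{equation}\label{eq:E}
\cE[p,\alpha]=N\Big(\omega(P^2)+\tfrac12\omega(V-X)
+\big\||k|^{1/2}\alpha\big\|_\hh^2\Big).
\end{equation}

\subsection{Notation}

We write $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_1$ for the
trace norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Components of vectors
in $\R^3$ carry an upper index $l$, and their norms are combined in the Euclidean
way. A one-body operator $O$ acting on the $j$th electron is denoted by $O_j$. Set
$q=1-p$, $D=(1-\eps^2\Delta)^{1/2}$, and $\langle t\rangle=(1+t^2)^{1/2}$. The
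spaces $\hh_b$ and $\dot\hh_b$ have the norms $\|\langle k\rangle^b\alpha\|_\hh$
and $\||k|^b\alpha\|_\hh$. The space $\mathfrak S^{2,1}$ consists of the
self-adjoint $T$ with $\|(1-\Delta)T(1-\Delta)\|_1<\infty$. The one-electron
reduced density matrix of $\psi\in\cH$, with trace $\|\psi\|^2$, is $\gamma_\psi$.

Constants $C$ depend only on the number $\widetilde C$ in
Theorem~\ref{thm:main}. We put
\[
\Theta(t)=\exp\big[C\langle C_\kappa\rangle^2\langle t\rangle\big],
\qquad\text{and write}\quad Y\lesssim Z\quad\text{for}\quad Y\le e^{\Theta(t)}Z .
\]
The constant in $\Theta$ may grow from line to line. In this way $\Theta$ absorbs
any polynomial in $\Theta$, $C_\kappa$ and $t$, and the relation $\lesssim$ is
transitive.

\section{Main result}\label{sec:main}

The effective dynamics is provided by the following result of Leopold and Saffirio
\cite[Proposition~II.1]{LS}.\footnote{We quote it in the form used in \cite{L}.
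The preprint version of \cite{LS} normalizes $K$ differently and lists
$(-\Delta)^{1/2}\kappa\in L^2$ as a standing assumption. Our argument applies to
every solution with the stated properties, and it needs no regularity of $\kappa$
beyond $C_\kappa<\infty$.}

\begin{proposition}\label{prop:wp}
Under Assumption~\ref{ass}, let $0\le p_0\in\mathfrak S^{2,1}$ and
$\alpha_0\in\hh_{1/2}\cap\dot\hh_{-1/2}$. Then \eqref{eq:MS} has a unique solution
on $[0,\infty)$ with these data such that $p_t\ge0$ is continuous in
$\mathfrak S^{2,1}$ and $C^1$ in trace norm, and $\alpha_t$ is continuous in
$\hh_{1/2}\cap\dot\hh_{-1/2}$ and $C^1$ in $\dot\hh_{-1/2}$. The energy
$\cE[p_t,\alpha_t]$ is constant.
\end{proposition}

With $W_0=W(\eps^{-2}\alpha_0)$, the initial error is $d=a+b+c$, where
\begin{gather*}
a=\big\|\gamma_{\Psi_0}-N^{-1}p_0\big\|_1,\qquad
b=\big\langle W_0^*\Psi_0,(\eps^4\cN+\eps^2\cN^{1/2})W_0^*\Psi_0\big\rangle,\\
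c=N^{-1}\big|\scp{\Psi_0}{H\Psi_0}-\cE[p_0,\alpha_0]\big| .
\end{gather*}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\widetilde C>0$, $N\in\mathbb N$,
$\eps=N^{-1/3}$. Suppose that $\alpha_0\in\hh_1\cap\dot\hh_{-1/2}$ and the
rank-$N$ projection $p_0\in\mathfrak S^{2,1}$ satisfy
\begin{gather}
\sup_{k\in\R^3}(1+|k|)^{-1}\|q_0e_kp_0\|_1+\|q_0\,\eps\nabla p_0\|_1
\le\widetilde CN\eps,\label{eq:hyp1}\\
N^{-1}\big|\cE[p_0,\alpha_0]\big|+\|\alpha_0\|_{\hh_1}
+\|\alpha_0\|_{\dot\hh_{-1/2}}+\|\eps\nabla p_0\|\le\widetilde C.\label{eq:hyp2}
\end{gather}
Let $(p_t,\alpha_t)$ solve \eqref{eq:MS} and set $W_t=W(\eps^{-2}\alpha_t)$. Let
$\Psi_0\in\cY\cap\mathcal D(\cN^{1/2})$ be normalized and
$\Psi_t=e^{-iHt/\eps}\Psi_0$. Then, for all $t\ge0$,
\begin{align}
\big\|D\big(\gamma_{\Psi_t}-N^{-1}p_t\big)D\big\|_1
&\le g(t)\max\big\{(d+\eps)^{1/2},\,d+\eps\big\},\label{eq:res1}\\
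\eps^4\big\langle W_t^*\Psi_t,(\cN+H_f)W_t^*\Psi_t\big\rangle
&\le g(t)\,(d+\eps),\label{eq:res2}
\end{align}
where $g(t)=\exp\exp\exp[C\langle C_\kappa\rangle^2\langle t\rangle]$ and $C$
depends only on $\widetilde C$.
\end{theorem}

\begin{remark}
This is the main result of \cite{L}, Theorem~2.2 there, except that \cite{L} has
the larger factor $\langle C_\kappa\rangle^4$ in $g$. The Vlasov--Maxwell limit in
\cite{L} uses this theorem as an input. We do not revisit that further step.
\end{remark}

\begin{remark}
Besides textbook facts, the proof uses three external results: the
self-adjointness of $H$, Proposition~\ref{prop:wp}, and Kato's theorem on
time-dependent generators. The first two are needed to state the theorem. No
estimate from \cite{L} or \cite{LS} is used.
\end{remark}

\subsection{Comparison with the literature}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
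\cite{L}. It builds on Pickl's counting method \cite{P}, which was adapted to
fermions in \cite{PP}, to the Pauli--Fierz model with bosonic charges in
\cite{LPi}, and to the Nelson model with fermions in \cite{LPe}. The role of the
commutator bounds \eqref{eq:hyp1}, their propagation in time, and their use
together with the Pauli principle are due to Benedikter, Porta and Schlein
\cite{BPS}. Classical limits of the Pauli--Fierz dynamics at fixed particle
number are treated in \cite{AFH,JL}.

We keep the outer scheme of \cite{L}. Our functional agrees with the one used
there up to $O(\eps)$; in particular, the idea of including the square root of the
photon number comes from \cite{L}. The same is true of the bound on
$\|\eps\nabla p_t\|$ and of the use of energy conservation to control the kinetic
energy of the excited electrons, a device known for bosons from \cite{KP}. The
simplification lies in how the estimates are obtained.

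The main change concerns the growth of the functional. In \cite{L} its three parts
are differentiated separately. This requires regularized number operators, a
separate domain invariance result, and many estimates in which powers of $\cN$ and
electron projections are moved through the interaction. We instead decompose the
state into joint eigenspaces of the two excitation numbers. There all weights are
scalars, and one bound on the matrix elements of the interaction suffices
(Lemma~\ref{lem:matrix}). It also shows that the photon number stays finite.
Sectors of fixed excitation number underlie the weighted functionals of \cite{P},
and Mitrouskas and Pickl \cite{MP} used the band structure of the Hamiltonian in
such sectors to study the ground state of a Bose gas.

There are two further changes. In the energy estimate, the Coulomb fluctuation is
a sum of squares and is dropped, and the kinetic term is reduced to a bounded
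one-body operator. In the analysis of \eqref{eq:MS}, one Duhamel formula gives
both the momentum bound and the commutator bounds, without regularized gradients
or auxiliary propagators.

\section{Proof of the main result}\label{sec:proof}

From now on the hypotheses of Theorem~\ref{thm:main} are assumed. We usually omit
the time argument.

\begin{definition}
Let $\xi=W_t^*\Psi_t$, and define the commuting operators
\[
n=\frac1N\sum_{j=1}^Nq_j,\qquad m=(\eps^4\cN+\eps^2)^{1/2},\qquad F=n+m+m^2 .
\]
We set $\beta(t)=\scp{\xi}{F\xi}$ and $\tau(t)=\|P_1q_1\xi\|^2$.
\end{definition}

Here $n\in[0,1]$ is the fraction of electrons outside the Slater determinant, and
$\tau$ is their kinetic energy per particle. The operator $m$ measures the
amplitude of the field fluctuations. Note that $F\ge m\ge\eps$. The central
estimate is the following.

\begin{lemma}\label{lem:growth}
The function $\beta$ is locally bounded, and
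$\beta(t)\le\beta(0)+e^{\Theta(t)}\int_0^t(\beta(s)+\tau(s))\,ds$.
\end{lemma}

The term $\tau$ is controlled by the conserved energies.

\begin{lemma}\label{lem:energy}
We have $\tau+\eps^4\scp{\xi}{H_f\xi}\lesssim\beta+c$.
\end{lemma}

Both lemmas rely on the persistence of \eqref{eq:hyp1} and \eqref{eq:hyp2} along
the effective flow.

\begin{lemma}\label{lem:MS}
The operator $p_t$ is a rank-$N$ projection, and $\alpha_t$ is continuous in
$\hh_1$ and $C^1$ in $\hh$. For all $k\in\R^3$,
\begin{gather}
\|\alpha\|_{\hh_1}+\|A\|_{L^\infty}+\|V\|_{L^\infty}+\|Pp\|\lesssim1,
\label{eq:bounded}\\
\|qPp\|_1+\|qVp\|_1\lesssim N\eps,\qquad
\|qe_kp\|_1+\|qe_kPp\|_1\lesssim N\eps(1+|k|).\label{eq:semi}
\end{gather}
\end{lemma}

The last lemma converts $\beta$ and $\tau$ into a bound on the density matrix.

\begin{lemma}\label{lem:trace}
We have
$\|D(\gamma_{\Psi_t}-N^{-1}p_t)D\|_1\lesssim(\beta+\tau)^{1/2}+\beta+\tau$.
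\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At time zero, $\scp{\xi}{n\xi}=\Tr q_0(\gamma_{\Psi_0}-N^{-1}p_0)\le a$. Since
$m\le\eps^2\cN^{1/2}+\eps$, it follows that $\beta(0)\le a+b+2\eps$.
Lemmas~\ref{lem:growth} and~\ref{lem:energy} and Gr\"onwall's inequality give
\[
\beta(t)+c\le\exp\big[te^{\Theta(t)}\big]\,(d+2\eps).
\]
As $\eps^4\cN\le F$, Lemma~\ref{lem:energy} now yields \eqref{eq:res2}, and
Lemmas~\ref{lem:energy} and~\ref{lem:trace} yield \eqref{eq:res1}. All prefactors
are at most $g(t)$ once $C$ is large enough.
\end{proof}

\section{Properties of the Maxwell--Schr\"odinger solutions}\label{sec:MS}

This section proves Lemma~\ref{lem:MS}. Let $\mu=\langle C_\kappa\rangle$, so that
$K(0)\le C\mu^2$. The definition of $X_T$ shows that
\begin{equation}\label{eq:X}
X\ge0,\qquad \|X_T\|\le N^{-1}K(0)\|T\|,\qquad \|X_T\|_1\le N^{-1}K(0)\|T\|_1 .
\end{equation}
For a function $f=\int e_k\,d\tilde f(k)$ with a complex measure $\tilde f$, put
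$\|f\|_\cW=\int(1+|k|)\,d|\tilde f|(k)$. This norm dominates $\|f\|_{L^\infty}$
and $\|\nabla f\|_{L^\infty}$.

\paragraph{A Duhamel formula.}
By Proposition~\ref{prop:wp} and \eqref{eq:kappa}, the bounded operators $A$, $V$
and $X$ are $C^1$ in time. Hence
$h-X=-\eps^2\Delta+2i\eps A\cdot\nabla+A^2+V-X$ is self-adjoint on the fixed
domain $H^2(\R^3)$ and strongly $C^1$ there. For such a family, Kato's theorem
\cite{K,SG} provides unitaries $U_t$ with $U_0=1$ such that, for $\chi\in H^2$,
the vector $U_t\chi$ is continuous in $H^2$, is $C^1$ in $L^2$, and solves
$i\eps\partial_tU_t\chi=(h-X)U_t\chi$. By \eqref{eq:MS},
$\scp{U_t\chi}{p_tU_t\chi'}$ is constant for $\chi,\chi'\in H^2$. Thus
$p_t=U_tp_0U_t^*$ is a rank-$N$ projection.

Let $O=e_k$ or $O=-i\eps\partial_l$. In both cases $[O,X_p]=X_{[O,p]}$. Therefore
$O'=\frac i\eps[h-X,O]$ is given by
\begin{equation}\label{eq:Oprime}
O'=\frac i\eps X_{[O,p]}+
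\begin{cases}
ie_k\,(2k\cdot P+\eps|k|^2),&O=e_k,\\
2(\partial_lA)\cdot P-\partial_lV,&O=-i\eps\partial_l .
\end{cases}
\end{equation}
The range of $p_0$ lies in $H^2$. Differentiating $\scp{U_t\chi}{OU_tp_0\chi'}$
for $\chi\in H^2$ and $\chi'\in L^2$ gives, as a weak integral,
\begin{equation}\label{eq:Duhamel}
U_t^*\,Op_t\,U_t=Op_0+\int_0^tU_s^*\,O'_sp_s\,U_s\,ds .
\end{equation}

\paragraph{The field.}
We have $\omega(V)=\int|\omega(e_k)|^2d\nu\ge0$ and $\omega(X)\le K(0)$. So
conservation of \eqref{eq:E} gives
$\omega(P^2)+\||k|^{1/2}\alpha\|^2\le C\mu^2$. In particular
$|\omega(J_k)|\le\omega(P^2)^{1/2}\le C\mu$. The source term in the equation for
$\alpha$ is continuous in $t$ for each $k$ and dominated by $C\mu|u|\in\hh_1$.
Integrating that equation shows that $\alpha$ is continuous in $\hh_1$ and $C^1$
in $\hh$, with $\|\alpha_t\|_{\hh_1}\le C\mu^2\langle t\rangle$. By
\eqref{eq:kappa} and the Cauchy--Schwarz inequality,
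\begin{equation}\label{eq:fields}
\|A\|_\cW+\|V\|_\cW+\|\nabla V\|_\cW\le C\mu^2,\qquad
\|\nabla A\|_\cW\le C\mu^3\langle t\rangle .
\end{equation}

\paragraph{The momentum.}
Let $M(t)=\|\eps\nabla p_t\|$ and $O=-i\eps\partial_l$. By \eqref{eq:X},
\eqref{eq:Oprime} and \eqref{eq:fields}, $\|O'p\|\le C\mu^2M+C\mu^4$. Take the
operator norm in \eqref{eq:Duhamel} and apply Gr\"onwall's inequality. This gives
$M\le\Theta$, hence $\|Pp\|\le\Theta$, and \eqref{eq:bounded} is proved.

\paragraph{The semiclassical structure.}
Define the continuous function
\[
S(t)=\sup_{|k|\le1}\|qe_kp\|_1+\|q\,\eps\nabla p\|_1 .
\]
Inserting $1=q+p$ between a bounded function $f$ and an operator $B$ gives
\begin{equation}\label{eq:Leibniz}
\|qfBp\|_1\le\|f\|_{L^\infty}\|qBp\|_1+\|qfp\|_1\|Bp\| .
\end{equation}
Any $e_k$ is a product of at most $1+|k|$ factors $e_{k'}$ with $|k'|\le1$, so
\eqref{eq:Leibniz} implies $\|qe_kp\|_1\le(1+|k|)S$. We integrate this in $k$,
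apply the result to $f=A$, and then use \eqref{eq:Leibniz} with $B=P$. This gives,
in turn,
\begin{equation}\label{eq:S}
\|qfp\|_1\le\|f\|_\cW\,S,\qquad \|qPp\|_1\le\Theta S,\qquad
\|qfPp\|_1\le\Theta\|f\|_\cW\,S .
\end{equation}
Now let $O=e_k$ with $|k|\le1$, or $O=-i\eps\partial_l$. Then
$\|[O,p]\|_1\le\|qOp\|_1+\|qO^*p\|_1\le2S$. Hence \eqref{eq:X},
\eqref{eq:Oprime}, \eqref{eq:fields} and \eqref{eq:S} give
$\|qO'p\|_1\le\Theta S$. Multiply \eqref{eq:Duhamel} by $q_0$ from the left, use
$q_0U_s^*=U_s^*q_s$, and take the trace norm. We obtain
\[
S(t)\le CS(0)+\Theta(t)\int_0^tS(s)\,ds .
\]
By \eqref{eq:hyp1} and Gr\"onwall's inequality, $S\lesssim N\eps$. Together with
\eqref{eq:S}, this proves \eqref{eq:semi}.\qed

\section{Many-body estimates}\label{sec:many}

\subsection{Preliminary estimates}

\paragraph{Electrons.}
For a unit vector $\psi\in\cH$, the Pauli principle states that
$0\le\gamma_\psi\le N^{-1}$. Thus $q\gamma_\psi q$ and $p(N^{-1}-\gamma_\psi)p$
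are nonnegative. Computing their traces gives
\begin{equation}\label{eq:Pauli}
\|q\gamma_\psi q\|_1=\|p(N^{-1}-\gamma_\psi)p\|_1=\scp{\psi}{n\psi}
=\|q_1\psi\|^2 .
\end{equation}
We define the fluctuation of a one-body operator $O$, and its two parts, by
\[
\delta(O)=\frac1N\sum_{j=1}^NO_j-\omega(O),\qquad
\delta_0(O)=\delta(pOp+qOq),\qquad \delta_1(O)=\delta(qOp+pOq).
\]
Then $\delta=\delta_0+\delta_1$. The part $\delta_0(O)$ commutes with $n$, while
$\delta_1(O)$ changes the integer $Nn$ by $\pm1$.

\begin{lemma}\label{lem:Pauli}
Let $\psi\in\cH$. Whenever the right-hand sides are finite,
\begin{align}
|\scp{\psi}{\delta_0(O)\psi}|&\le2\|O\|\,\scp{\psi}{n\psi},\label{eq:d0}\\
\|\delta_1(O)\|&\le2N^{-1}\big(\|qOp\|_1+\|qO^*p\|_1\big),\label{eq:d1}\\
\|O_1\psi\|^2&\le N^{-1}\|O\|_2^2\,\|\psi\|^2.\label{eq:HS}
\end{align}
If $\psi$ is an eigenvector of $n$, then $\|\delta_0(O)\psi\|\le4\|O\|\|n\psi\|$.
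\end{lemma}

\begin{proof}
For $\|\psi\|=1$ we have
$\scp{\psi}{\delta(O)\psi}=\Tr O(\gamma_\psi-N^{-1}p)$. So \eqref{eq:d0} follows
from \eqref{eq:Pauli}. The bound $\|\gamma_\psi\|\le N^{-1}$ gives \eqref{eq:HS},
and it shows that the numerical radius of $\delta_1(O)$ is at most half the
right-hand side of \eqref{eq:d1}. The norm of an operator is at most twice its
numerical radius. Applied to $\delta_1(O)$, and to the restriction of
$\delta_0(O)$ to an eigenspace of $n$, this gives the remaining claims.
\end{proof}

Since $J_k^*=e_k\,\pol(k)\cdot P$, we obtain from \eqref{eq:d1} and
\eqref{eq:semi} that
\begin{equation}\label{eq:small}
\|\delta_1(e_k)\|+\|\delta_1(J_k)\|\lesssim\eps(1+|k|).
\end{equation}

\paragraph{Photons.}
Write $z_k=\eps^2a_k$ and $\Phi(f)=\eps^2(a(f)+a^*(f))$. Because
$\eps^4(\cN+1)\le m^2$, the standard number operator bounds give
\begin{equation}\label{eq:z}
\int\|z_k\psi\|^2dk\le\|m\psi\|^2,\quad
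\iint\|z_kz_{k'}\psi\|^2dk\,dk'\le\|m^2\psi\|^2,\quad
\|\Phi(f)\psi\|\le2\|f\|\|m\psi\| .
\end{equation}
The operator $\Phi(f)$ connects only adjacent photon numbers, and the
corresponding values of $m$ differ by at most a factor of $2$. Decomposing both
vectors by photon number therefore gives
\begin{equation}\label{eq:Phi}
|\scp{\psi'}{\Phi(f)\psi}|\le C\|f\|\,\|m^{1/2}\psi'\|\,\|m^{1/2}\psi\| .
\end{equation}
These bounds do not use antisymmetry. Applied for fixed $x_1$, they also hold for
the components of $\phi(x_1)$, with $\|u\|$ in place of $\|f\|$.

\paragraph{The Hamiltonian.}
Both $W_t$ and $W_t^*$ are bounded on $\cY$, since $\alpha_t\in\hh_1$. So is each
$p_j$, on the corresponding space without antisymmetry, since $p$ maps into $H^2$.
Hence $\xi\in\cY$, and $n$ is bounded on $\cY$. The operators in the identities
below are read as quadratic forms on $\cY$. For the field terms this is justified
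by $\|a(f)\psi\|\le\|f\|_{\dot\hh_{-1/2}}\|H_f^{1/2}\psi\|$, because $u$,
$|k|\alpha$ and $\dot\alpha=\partial_t\alpha$ belong to $\hh\cap\dot\hh_{-1/2}$.

Set $\Gamma_k=N^{-1}\sum_je^{ikx_j}=\omega(e_k)+\delta(e_k)$. Expanding the square
gives
\[
\frac1{2N^2}\sum_{i,j=1}^NK(x_i-x_j)=\frac12\int\Gamma_k^*\Gamma_k\,d\nu
=\frac12\omega(V)+\delta(V)+\mathcal C,\qquad
\mathcal C=\frac12\int\delta(e_k)^*\delta(e_k)\,d\nu\ge0 .
\]
With the shift property of $W_t$ and \eqref{eq:E}, we arrive at
\begin{equation}\label{eq:expand}
\frac{W_t^*HW_t-\cE}{N}
=\frac1N\sum_{j=1}^N\big(P_j-\phi(x_j)\big)^2-\omega(P^2)+\delta(V)+\mathcal C
+\eps^4H_f+\Phi(|k|\alpha)+\zeta .
\end{equation}
The number $\zeta=\frac12\omega(X)-\frac1{2N}K(0)$ satisfies
$|\zeta|\le\eps^3K(0)$, by \eqref{eq:X}.

\subsection{Proof of Lemma~\ref{lem:trace}}

Let $\gamma=\gamma_{\Psi_t}=\gamma_\xi$. By \eqref{eq:bounded} we have
$\|Dp\|\lesssim1$ and $\eta:=\|D_1q_1\xi\|^2\lesssim\beta+\tau$. Split
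$\gamma-N^{-1}p$ into its four blocks with respect to $p$ and $q$. The operator
$Dq\gamma qD$ is nonnegative and has trace $\eta$. Each off-diagonal block
contributes at most
$\|Dq\gamma^{1/2}\|_2\|\gamma^{1/2}pD\|_2\le\eta^{1/2}\|Dp\|$. By
\eqref{eq:Pauli}, the last block contributes at most $\|Dp\|^2\beta$.\qed

\subsection{Proof of Lemma~\ref{lem:energy}}

We may assume $\beta<\infty$. Take the expectation of \eqref{eq:expand} in $\xi$.
Both energies are conserved, so the left-hand side is at most $c$. We drop
$\mathcal C\ge0$ and bound $\Phi(|k|\alpha)$ by \eqref{eq:Phi} and
\eqref{eq:bounded}. With $\phi_1=\phi(x_1)$, and recalling $\beta\ge\eps$, we get
\begin{equation}\label{eq:en1}
\|(P_1-\phi_1)\xi\|^2-\omega(P^2)+\scp{\xi}{\delta(V)\xi}
+\eps^4\scp{\xi}{H_f\xi}\lesssim\beta+c .
\end{equation}
Decompose the vector in the first term with $1=q_1+p_1$. This gives
\[
\|(P_1-\phi_1)\xi\|^2\ge\tfrac12\|q_1P_1\xi\|^2+\|p_1P_1\xi\|^2
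-\|\phi_1\xi\|^2-2|\scp{p_1P_1\xi}{\phi_1\xi}| .
\]
The operator $p_1P_1$ commutes with $m$ and has norm $\lesssim1$. So the two
subtracted terms are $\lesssim\beta$, by \eqref{eq:z} and \eqref{eq:Phi}.

Next, let $B=\sum_lP^lpP^l+V$. Then
\begin{equation}\label{eq:en2}
\|p_1P_1\xi\|^2-\omega(P^2)+\scp{\xi}{\delta(V)\xi}
=\scp{\xi}{\delta(B)\xi}-N^{-1}\|qPp\|_2^2 .
\end{equation}
The operator $B$ is bounded and self-adjoint. Lemma~\ref{lem:MS} gives
$\|B\|\lesssim1$ and
\[
\|qBp\|_1\le\|qPp\|_1\|Pp\|+\|qVp\|_1\lesssim N\eps,\qquad
\|qPp\|_2^2\le\|qPp\|_1\|Pp\|\lesssim N\eps .
\]
By \eqref{eq:d0} and \eqref{eq:d1}, the modulus of \eqref{eq:en2} is
$\lesssim\beta$. Thus \eqref{eq:en1} implies
\[
\|q_1P_1\xi\|^2+\eps^4\scp{\xi}{H_f\xi}\lesssim\beta+c .
\]
Finally, $Pq-qP=pPq-qPp$, so \eqref{eq:HS} gives
$\|P_1q_1\xi-q_1P_1\xi\|^2\lesssim\eps$. This completes the proof.\qed

\subsection{Estimating the growth of correlations}

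A \emph{sector} is a pair $\sigma=(r,s)$ of integers with $0\le r\le N$ and
$s\ge0$. Let $\Pi_\sigma$ be the projection onto the joint eigenspace where $Nn=r$
and $\cN=s$, and let $\xi_\sigma=\Pi_\sigma\xi$. On this space $n$, $m$ and $F$ are
numbers that do not depend on time. We denote the value of $F$ by $F_\sigma$. Two
distinct sectors are \emph{neighbours} if $|r-r'|\le2$ and $|s-s'|\le2$.

\subsubsection{The flow between sectors}

\begin{lemma}\label{lem:flow}
For every sector $\sigma$,
\begin{equation}\label{eq:flow}
\frac d{dt}\|\xi_\sigma\|^2
=2\eps^{-4}\sum_{\sigma'}\Im\scp{\xi_\sigma}{\cI\xi_{\sigma'}} .
\end{equation}
The sum runs over the neighbours of $\sigma$, and $\cI$ is the symmetric form
\begin{equation}\label{eq:I}
\cI=-2\int u(k)\big(\delta(J_k)z_k^*+\delta(J_k)^*z_k\big)\,dk
+\frac1N\sum_{j=1}^N\phi(x_j)^2+\mathcal C+\delta(X).
\end{equation}
\end{lemma}

\begin{proof}
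We have $\|\xi_\sigma\|^2=\scp{\Psi_t}{R_t\Psi_t}$ with
$R_t=W_t\Pi_\sigma W_t^*$. Up to a phase, which cancels in $R$, we have
$W_{t'}=W_tW(f)$ with $f=\eps^{-2}(\alpha_{t'}-\alpha_t)$. On the $s$-photon
space, $W(f)=1+a^*(f)-a(f)+O(\|f\|^2)$ in operator norm. The electronic factor of
$\Pi_\sigma$ is a polynomial in $n$, and \eqref{eq:MS} gives
$\partial_tn=-i\eps^{-4}[\delta(h-X),n]$. Hence $R_t$ is differentiable in norm,
with
\[
W_t^*(\partial_tR_t)W_t
=-i\eps^{-4}\big[\Phi(i\dot\alpha)+\delta(h-X),\,\Pi_\sigma\big].
\]
Each $R_t$ is bounded on $\cY$, and $\Psi_t$ is continuous in $\cY$ and $C^1$ in
the dual space $\cY^*$. So the product rule applies and gives
\[
\frac d{dt}\|\xi_\sigma\|^2=2\eps^{-4}\Im\big\langle\xi_\sigma,
\big(N^{-1}W_t^*HW_t-\Phi(i\dot\alpha)-\delta(h-X)\big)\xi\big\rangle .
\]
Now insert \eqref{eq:expand}. By the field equation,
$\Phi(|k|\alpha-i\dot\alpha)=2\int u\,(\omega(J_k)z_k^*+\text{h.c.})\,dk$. This
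term combines with the cross terms of $N^{-1}\sum_j(P_j-\phi(x_j))^2$ to form the
first term of \eqref{eq:I}. The operator in parentheses therefore equals
$\cI+\eps^4H_f$ plus a real number. The last two summands commute with
$\Pi_\sigma$ and do not contribute to the imaginary part.

Finally, expand $\xi=\sum_{\sigma'}\xi_{\sigma'}$, which converges in $\cY$. The
term $\sigma'=\sigma$ is real. Each term of $\cI$ changes $r$ and $s$ by at most
$2$, so only neighbours remain.
\end{proof}

The next lemma balances the factor $\eps^{-4}$ in \eqref{eq:flow}. If a transition
changes $r$, then $F$ changes by $O(\eps^3)$, and the missing power of $\eps$
comes from \eqref{eq:small}. If it changes only $s$, then $F$ changes by
$O(\eps^4(1+m^{-1}))$, and the matrix element carries a factor $m$.

\begin{lemma}\label{lem:matrix}
Let $\sigma$ and $\sigma'$ be neighbours, and let $\psi,\psi'\in\cY$ lie in the
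ranges of $\Pi_\sigma$ and $\Pi_{\sigma'}$. Then $F_{\sigma'}\le6F_\sigma$, and
\begin{equation}\label{eq:matrix}
\eps^{-4}|F_\sigma-F_{\sigma'}|\,|\scp{\psi'}{\cI\psi}|
\lesssim F_\sigma\|\psi\|^2+F_{\sigma'}\|\psi'\|^2
+\|P_1q_1\psi\|^2+\|P_1q_1\psi'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $n,m$ and $n',m'$ denote the values in the two sectors. We have
\begin{equation}\label{eq:steps}
|n-n'|\le2\eps^3,\qquad |m^2-m'^2|\le2\eps^4,\qquad
|m-m'|\le\frac{2\eps^4}{m+m'}\le\eps^3 .
\end{equation}
Hence $|F_\sigma-F_{\sigma'}|\le5\eps^3$. Since $F_\sigma\ge m\ge\eps$, it follows
that $F_{\sigma'}\le6F_\sigma$ and $m/2\le m'\le2m$.

The contribution of the first term of \eqref{eq:I} to $|\scp{\psi'}{\cI\psi}|$ is
at most
\begin{equation}\label{eq:T1}
2\int|u(k)|\,\Big(|\scp{z_k\psi'}{\delta(J_k)\psi}|
+|\scp{z_k\psi}{\delta(J_k)\psi'}|\Big)\,dk .
\end{equation}
We put the second term in normal order. The resulting constant drops out because
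$\psi\perp\psi'$, so its contribution is at most
\begin{equation}\label{eq:T2}
\iint|u(k)u(k')|\Big(|\scp{\psi'}{\Gamma_{k+k'}z_kz_{k'}\psi}|
+|\scp{z_kz_{k'}\psi'}{\Gamma_{-k-k'}\psi}|
+2|\scp{z_k\psi'}{\Gamma_{k'-k}z_{k'}\psi}|\Big)\,dk\,dk' .
\end{equation}
Note that $z_k$ does not change $r$. All photon integrals below are estimated by
the Cauchy--Schwarz inequality, \eqref{eq:kappa} and \eqref{eq:z}.

\medskip\noindent\textbf{The case $r\ne r'$.}
Operators that commute with the electron counting operator do not contribute. So
we may replace $\delta(J_k)$ by $\delta_1(J_k)$ in \eqref{eq:T1}, and each
$\Gamma_{k''}$ by $\delta_1(e_{k''})$ in \eqref{eq:T2}. By \eqref{eq:small} and
$1+|k\pm k'|\le(1+|k|)(1+|k'|)$,
\[
\eqref{eq:T1}\lesssim\eps m\,\|\psi\|\|\psi'\|,\qquad
\eqref{eq:T2}\lesssim\eps m^2\,\|\psi\|\|\psi'\| .
\]
For $\mathcal C$, write $\delta=\delta_0+\delta_1$ in
$\scp{\delta(e_k)\psi'}{\delta(e_k)\psi}$. The term with two factors $\delta_0$
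vanishes. Lemma~\ref{lem:Pauli} and \eqref{eq:small} bound the other three, which
gives
\[
|\scp{\psi'}{\mathcal C\psi}|
\lesssim\eps(n+n'+\eps)\,\|\psi\|\|\psi'\|\int(1+|k|)^2\,d\nu .
\]
The exchange term contributes only through $\delta_1(X)$, and
$\|\delta_1(X)\|\le4\eps^3K(0)$ by \eqref{eq:d1} and \eqref{eq:X}. Altogether,
$|\scp{\psi'}{\cI\psi}|\lesssim\eps F_\sigma\|\psi\|\|\psi'\|$. Since
$|F_\sigma-F_{\sigma'}|\le5\eps^3$, this proves \eqref{eq:matrix}.

\medskip\noindent\textbf{The case $r=r'$.}
Now $s\ne s'$, so $\mathcal C$ and $\delta(X)$ do not contribute. From
$\|\Gamma_k\|\le1$ we get $\eqref{eq:T2}\lesssim m^2\|\psi\|\|\psi'\|$. In
\eqref{eq:T1} we may replace $\delta(J_k)$ by
\[
\delta_0(J_k)=\delta_0(pJ_kp)+\frac1N\sum_{j=1}^N(qJ_kq)_j .
\]
Let $\chi=z_k\psi'$, so that $\|q_1\chi\|=\sqrt n\,\|\chi\|$. By
Lemma~\ref{lem:Pauli}, the bound $\|pJ_kp\|\le\|Pp\|\lesssim1$, and antisymmetry,
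\[
|\scp{\chi}{\delta_0(J_k)\psi}|
\lesssim\|\chi\|\,\big(n\|\psi\|+\sqrt n\,\|P_1q_1\psi\|\big).
\]
The same holds with $\psi$ and $\psi'$ exchanged. Therefore
\[
|\scp{\psi'}{\cI\psi}|\lesssim m(n+m)\|\psi\|\|\psi'\|
+m\sqrt n\,\big(\|\psi'\|\|P_1q_1\psi\|+\|\psi\|\|P_1q_1\psi'\|\big).
\]
In this case \eqref{eq:steps} gives
$\eps^{-4}|F_\sigma-F_{\sigma'}|\le2(1+m)/m$. Because $n\le1$, both $(1+m)(n+m)$
and $(1+m)^2n$ are at most $2F_\sigma$. This proves \eqref{eq:matrix}.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:growth}}

For $L>0$, let $F_\sigma^L=\min\{F_\sigma,L\}$ and
$\beta_L=\sum_\sigma F_\sigma^L\|\xi_\sigma\|^2$. Since $\|\xi\|=1$, the difference
$\beta_L-L=\sum_\sigma(F_\sigma^L-L)\|\xi_\sigma\|^2$ is a finite sum. The summand
in \eqref{eq:flow} is antisymmetric in $\sigma$ and $\sigma'$, so
\[
\frac d{dt}\beta_L=\eps^{-4}\sum_{\sigma,\sigma'\text{ neighbours}}
\big(F_\sigma^L-F_{\sigma'}^L\big)\Im\scp{\xi_\sigma}{\cI\xi_{\sigma'}} .
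\]
We apply Lemma~\ref{lem:matrix}, using
$|F_\sigma^L-F_{\sigma'}^L|\le|F_\sigma-F_{\sigma'}|$. In a nonzero term, one of
$F_\sigma,F_{\sigma'}$ is below $L$. Both are then below $6L$, so
$F_\sigma\le6F_\sigma^L$ and $F_{\sigma'}\le6F_{\sigma'}^L$. Each sector has at
most $24$ neighbours. The vectors $P_1^lq_1\xi_\sigma$ are orthogonal for different
$\sigma$, because they lie in different joint eigenspaces of $\sum_{j\ge2}q_j$ and
$\cN$. Consequently,
\[
\Big|\frac d{dt}\beta_L\Big|
\lesssim\sum_\sigma\Big(F_\sigma^L\|\xi_\sigma\|^2+\|P_1q_1\xi_\sigma\|^2\Big)
=\beta_L+\tau .
\]
The function $\tau=\|P_1q_1\Psi_t\|^2$ is continuous, since $\Psi_t$ is continuous
in $\cY$. Also $\beta_L(0)\le\beta(0)<\infty$. By Gr\"onwall's inequality,
$\beta_L$ is locally bounded, uniformly in $L$. We integrate the last estimate in
time and let $L\to\infty$. Monotone convergence gives both claims of the
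lemma.\qed

\end{document}
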